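\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\D{\mathcal{D}}
\def\ph{\varphi}
\def\ka{\kappa}
\def\la{\lambda}
\def\de{\delta}
\def\De{\Delta}
\def\ep{\epsilon}
\def\fl#1{\lfloor #1\rfloor}

\title{Classification of Hyperovals Defined by Polynomials of Degree at Most $\sqrt q/16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every hyperoval in $PG(2,q)$, $q$ even, is described by a polynomial over $GF(q)$.
Segre and Bartocci conjectured, and Hernando and McGuire proved, that $x^6$ and $x^{2^i}$ are the only monomials that give hyperovals for infinitely many $q$.
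Caullery and Schmidt extended this to arbitrary polynomials of degree below $\frac12q^{1/4}$, which is the order of magnitude that the Weil bound allows.
We show that the same classification holds for all polynomials of degree at most $\frac1{16}q^{1/2}$.
The hyperovals of Glynn and Cherowitzo show that the exponent $1/2$ is best possible.
The proof is elementary and counts no points on curves.
\end{abstract}

\section{Introduction}

A {\it hyperoval} of the Desarguesian plane $PG(2,q)$ is a set of $q+2$ points that meets each line in at most two points.
Such sets exist only for even $q$, and we write $q=2^h$ throughout.
A conic together with its nucleus is one example.
There are others, and their classification has been open since the 1950s.

In suitable coordinates any hyperoval becomes
$$
\D(f)=\bigl\{(1,x,f(x)) : x\in GF(q)\bigr\}\cup\bigl\{(0,1,0),(0,0,1)\bigr\}
$$
for a polynomial $f$ of degree less than $q$, see \cite{H}.
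We call $f$ an {\it o-polynomial} when $\D(f)$ is a hyperoval, without the usual normalization $f(0)=0$, $f(1)=1$.
The oldest examples are those of Segre \cite{S1,S2}: $x^{2^i}$ is an o-polynomial exactly when $(i,h)=1$, and $x^6$ is one exactly when $h$ is odd (see also \cite{HM}).

Segre and Bartocci \cite{SB} conjectured that no other fixed monomial is an o-polynomial for infinitely many $q$.
Hernando and McGuire \cite{HM} proved this, and Zieve \cite{Z} later found a shorter proof.
Caullery and Schmidt \cite{CS} went on to show that an arbitrary o-polynomial of degree $k<\frac12q^{1/4}$ is one of Segre's, up to affine substitutions.
These proofs find three collinear points by applying the Weil or Lang--Weil bound to a curve or surface of degree about $k$.
The relative error in those bounds is of order $k^2/\sqrt q$, so the method stops at $k\approx q^{1/4}$.

The next known examples appear only at $k\approx q^{1/2}$.
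For odd $h$ and $\sigma=\sqrt{2q}$, Glynn's monomial $x^{3\sigma+4}$ \cite{G1} and Cherowitzo's trinomial $x^\sigma+x^{\sigma+2}+x^{3\sigma+4}$ \cite{C} are o-polynomials of degree $3\sqrt{2q}+4$.
Our main result says that, up to a constant factor, there is nothing in between.

\begin{theo}\label{mainth}
Let $q=2^h$, and let $f$ be an o-polynomial over $GF(q)$ of degree $k\le\sqrt q/16$. Then
$$f(x)=\alpha(x+\gamma)^k+\beta$$
with $\alpha,\beta,\gamma\in GF(q)$, where either $k=2^i$ and $(i,h)=1$, or $k=6$ and $h$ is odd.
\end{theo}

Theorem \ref{mainth} contains the Segre--Bartocci conjecture and the theorem of Caullery and Schmidt, and its proof uses neither.
By the examples above it becomes false if $1/16$ is replaced by $5$.
We have not tried to optimize the constant.
The theorem does not settle Glynn's conjecture that all monomial hyperovals are known.

We start from Glynn's criterion \cite{G2}, which says that certain power sums vanish.
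This criterion was used to classify o-monomials whose exponents have two or three binary ones \cite{ChS,V}, and digit strings attached to o-monomials were counted by transfer matrices in \cite{EHKX}.
For a general polynomial the difficulty is cancellation between its terms.
We read the coefficients of a power of $f$ one binary digit at a time with Cartier operators, as in the theory of automatic sequences \cite{CKMR}.
We then show that a nonzero coefficient can be steered into a forbidden place using information about degrees alone.

Section \ref{back} turns Glynn's criterion into the nonexistence of certain cycles of moves.
Section \ref{degrees} shows how to control degrees along a sequence of moves.
Sections \ref{case1}, \ref{case2} and \ref{case3} construct a cycle in each of three cases, and the proof of Theorem \ref{mainth} is completed at the end of Section \ref{case3}.

\section{Background}\label{back}

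We write $a[i]$ for the binary digit of $a$ in place $i$, and $a\preceq b$ if $a[i]\le b[i]$ for all $i$. Put $N=q-1$.

\begin{lemma}[Glynn \cite{G2}]\label{glynn}
Let $f$ be an o-polynomial. If $0<A<N$ and $B\preceq N-A$, then $\sum_{x\in GF(q)}f(x)^Ax^B=0$.
\end{lemma}
\begin{proof}
Let $n=A+B\le N$. For $u\ne0$ the map $x\mapsto uf(x)+x$ is two-to-one, so $P(u)=\sum_x(uf(x)+x)^n$ vanishes on $GF(q)^*$.
Since $f$ is a permutation, the coefficients of $u^0$ and $u^n$ in $P$ are both $0$ if $n<N$, and both $1$ if $n=N$.
The other terms therefore form a polynomial of degree less than $N$ with $N$ roots, so they vanish. By Lucas' theorem $\binom nA$ is odd.
\end{proof}

From now on $f$ satisfies the hypotheses of Theorem \ref{mainth}.
Taking $A=1$ shows that $f$ has no terms of odd degree. Hence
$$f=g^F,\qquad F=2^\ph\ge2,\qquad g'\neq0 .$$
Let $\ka=\deg g$ and $G=\deg g'$. If $\ka=1$ then $f$ has the required form, so we assume $\ka\geq2$. Define
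$$
W=2^w\le\ka<2W,\qquad \de=\ka-W,\qquad \la=W/\ka,\qquad\eta=1-\la .
$$
Thus $0\le\eta<\frac12<\la\le1$. Since $k\ge FW$, the bound on $k$ gives
\begin{equation}\label{time}
h=2(\ph+w)+t\quad\hbox{with } t\ge8 .
\end{equation}

Each $\psi\in GF(q)[x]$ has a unique expansion $\psi=\sum_{0\le e<2^n}x^e(S_{e,n}\psi)^{2^n}$ with polynomials $S_{e,n}\psi$. We abbreviate $S_{e,1}$ to $S_e$. Note that $(S_1\psi)^2=\psi'$.

\begin{defn}
A {\em position} is a pair $(R,\theta)$, where the {\em register} $R$ is an integer with $0\le R<F$, and $\theta$ is a nonzero polynomial of degree less than $\ka$.
Its {\em degree} is $\deg\theta$ and its {\em height} is $y=\deg\theta/\ka$.
For $d,e\in\{0,1\}$, the {\em move of type $(d,e)$} is
$$(R,\theta)\longmapsto\bigl(\fl{R/2}+eF/2,\ S_e(g^d\theta)\bigr).$$
It is allowed when $d\le R[0]$ and $S_e(g^d\theta)\ne0$.
\end{defn}

Multiplying $\theta$ by a nonzero constant affects neither the allowed moves nor any degree, so we write $(R,1)$ whenever $\theta$ is constant.
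Adding ones to a register never forbids a move.
Moves of types $(d_0,e_0),\dots,(d_{n-1},e_{n-1})$ turn $\theta$ into $S_{e,n}(g^D\theta)$, where $D=\sum d_i2^i$ and $e=\sum e_i2^i$.
If this polynomial is nonzero then so are the intermediate ones.
The register records the condition $d_{i+\ph}\le e_i$.

For any $d\le R[0]$ we may take $e$ to be the parity of $\deg(g^d\theta)$. We call this a {\it leading move}. It gives degree $\fl{(\deg\theta+d\ka)/2}$.

Let $(R,\chi)$ be a position and let $D\preceq R$. Suppose that $x^E$ occurs in $g^D\chi$, with
\begin{equation}\label{exitcond}
E<FW,\qquad \ka(D+1)\le E+FW .
\end{equation}
Then $S_{E,\ph+w}(g^D\chi)$ is a nonzero constant. So the $\ph+w$ moves given by the digits of $D$ and $E$ lead to $(\fl{E/W},1)$. We call them an {\it exit}.
With one exception, in Lemma \ref{lacunary}, we take $E=\deg(g^D\chi)$. The second inequality in (\ref{exitcond}) is then automatic, and for $M<F$ we have:
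\begin{equation}\label{exit}
\hbox{the exit with $D$ leads to $(M,1)$ if }\ D+y\in I_M:=[M\la,(M+1)\la).
\end{equation}

A {\it cycle} is a sequence of exactly $h$ moves that starts at some $(R,1)$ and ends with an exit to $(R',1)$, where $R\preceq R'$ and $R'\neq0$.

\begin{theo}\label{nocycle}
There is no cycle.
\end{theo}
\begin{proof}
Let the moves of a cycle have types $(d_i,e_i)$, and put $D=\sum d_i2^i$, $e=\sum e_i2^i$. Then $x^e$ occurs in $g^D$.
The top $\ph$ digits of $e$ form $R'$, so $e>0$ and hence $D>0$. The last move has $d=0$, so $D<N$.

Let the final exit use $D^*$ and $E$, and put $n=h-\ph-w$. Then $D<2^n(D^*+1)$ and $e\ge2^nE$. By (\ref{exitcond}),
$$\deg g^D\le2^n\ka(D^*+1)-\ka\le e+q-\ka<e+N.$$
It follows that $\sum_xg(x)^Dx^{N-e}$ equals the coefficient of $x^e$ in $g^D$, which is nonzero.
Raising to the power $F$ gives $\sum_xf(x)^Dx^B\ne0$, where $B$ is obtained by rotating the $h$ digits of $N-e$ upwards by $\ph$ places.
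As $R\preceq R'$, the inequality $d_{i+\ph}\le e_i$ holds with indices taken modulo $h$. Thus $B\preceq N-D$, contradicting Lemma \ref{glynn}.
\end{proof}

\section{Controlling Degrees}\label{degrees}

A move with $e=1$ from a position with odd register will be called a {\it carrying move}. The product rule gives
\begin{equation}\label{product}
\theta g'=g\,(S_1\theta)^2+\bigl(S_1(g\theta)\bigr)^2 .
\end{equation}
The left side is nonzero. Comparing the degrees of the two terms on the right proves the following.

\begin{lemma}\label{carry}
At a position $(R,\theta)$ with $R$ odd, one of the following holds.
\begin{itemize}
\item[(i)] Both carrying moves are allowed, and $\deg S_1(g\theta)=\deg S_1\theta+\ka/2$.
\item[(ii)] There is a carrying move, of type $(d,1)$ say, whose result $\chi$ satisfies
$$2\deg\chi+(1-d)\ka=\deg\theta+G.$$
\end{itemize}
\end{lemma}

When (i) fails we call the move in (ii) {\it dominant}.

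Define the rotated register $R^{(n)}$ by $R^{(n)}[a]=R[(a+n)\bmod\ph]$.
By making a carrying move whenever the register is odd, and a leading move otherwise, we can pass in $n$ moves from register $R$ to a register $\succeq R^{(n)}$.
We refer to this as {\it rotating}.

An {\it interval of $\mathbb R/\mathbb Z$} will mean the image of a half-open interval $[a,a')$ with endpoints in $\ka^{-1}\mathbb Z$.
A {\it block} is a real interval $[C-2^v,C)\subseteq[0,F)$ with $2^v\mid C$. Its {\it depth} is $s=\ph-v$.
The integers in a block have the same top $s$ digits.
The next lemma says that each zero among these digits gives some control over the height.

\begin{lemma}\label{avoid}
Let $[C-2^v,C)$ be a block of depth $s$, and let $A$ be an interval of $\mathbb R/\mathbb Z$ of length at most $1-C/F$.
Start from a position whose register has ones in its lowest $s$ places.
Then $s$ moves lead to a position whose height is not in $A$, and whose register has a one in each of the top $s$ places where the integers of the block have a one.
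\end{lemma}
\begin{proof}
Write $z=1-C/F=\sum_{i=1}^sz_i2^{-i}$ with $z_i\in\{0,1\}$.
Then $z_i=0$ exactly when the integers of the block have a one in the $i$th place from the top.
So we need the $i$th move from the end to be carrying whenever $z_i=0$. Both values of $d$ are permitted in all $s$ moves.

We use induction on $s$. For $s=0$ the interval $A$ is empty.
For $s>0$ it suffices to find an interval $A'$ of length at most $2z-z_1$ such that, from any height outside $A'$, a last move of the required kind avoids $A$.
Let $A$ be the image of $[a,a+\ell)$.

Suppose $z_1=0$, so that $\ell<1/2$. In case (i) of Lemma \ref{carry} the two new heights differ by $1/2$, and one of them avoids $A$.
In case (ii) the new height lies in $A$ only if the old height lies in $A'=2a-G/\ka+[0,2\ell)$.

Suppose $z_1=1$, and let the old degree be $m$. The two leading moves give degrees $\fl{m/2}$ and $\fl{(m+\ka)/2}$.
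If both heights lie in $A$, then $m/\ka$ and $m/\ka+1$ both lie in $2a+[0,2\ell)$ modulo $2$.
This forces $m/\ka$ to lie in $A'=2a+[0,2\ell-1)$ modulo $1$, which is empty if $\ell\le1/2$.
\end{proof}

\begin{coro}\label{gain}
Suppose that $I_M$ lies in a block $[C-2^v,C)$ with $C\le F\la$, and let $n\ge\ph-v$.
Then $n$ moves and an exit lead from any position $(F-1,\theta)$ to $(M,1)$.
The same is true from $(R,\theta)$ if $R^{(n)}=F-1-2^\pi$, where $\pi<v$ and $\fl z[\pi]=0$ for all $z\in I_M$.
\end{coro}
\begin{proof}
The heights $y$ for which no integer $D$ satisfies $D+y\in I_M$ form an interval $A$ of $\mathbb R/\mathbb Z$, of length $\eta\le1-C/F$.
Rotate for $n-s$ moves, where $s=\ph-v$, and then apply Lemma \ref{avoid}.
We obtain $D+y\in I_M$ for some $D$ in the block, and the register is $\succeq D$. Now use (\ref{exit}).
\end{proof}

An {\it $n$-state} is a polynomial reached from $(F-1,1)$ by $n$ carrying moves. These exist for every $n\ge0$.
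Call $n$ {\it good} if some $n$ moves followed by an exit lead from $(F-1,1)$ to $(F-1,1)$, and {\it bad} otherwise.
By (\ref{time}) and Theorem \ref{nocycle},
\begin{equation}\label{goodbad}
t+\ph+w\hbox{ is bad, and for $0\le n\le t$ one of $n$ and $t-n$ is bad.}
\end{equation}

Finally, call $\ka$ {\it sparse} if any two ones in its binary expansion are at least $\ph$ places apart. This is automatic when $F=2$.
For sparse $\ka$ the number
$$r=FW-(F-1)\ka=W-(F-1)\de$$
is positive. An exit to $(F-1,1)$ is then obtained with $D=F-1$ from any degree less than $r$, and with $D=F-2$ from any degree at least $r+\de$, provided that the register is $\succeq D$.
In particular $0$ is good, and for bad $n$ all $n$-states have degree in
$$J=[r,r+\de).$$

\section{The case $F=2$}\label{case1}

This is the case in which Segre's polynomial $x^6$ occurs.

\begin{prop}\label{F2}
If $F=2$ then $\ka=3$.
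\end{prop}
\begin{proof}
Here $r=2W-\ka$ and $J=[r,W)$. In this proof all sequences of moves start at $(1,1)$.
From a position with register $1$ and degree at least $r$, the leading move with $d=1$ gives degree at least $W$. Hence
\begin{equation}\label{parent}
\hbox{if $n$ is bad, then after $n-1$ moves register $1$ implies degree}<r.
\end{equation}
So no two consecutive numbers are bad. By (\ref{goodbad}), no two consecutive numbers in $[0,t]$ are good either.
Thus a number in $[0,t]$ is bad exactly when it is odd. Since $t$ is bad, it is odd and $t\ge9$.
For $n\le t$, the $n$-states have degree in $J$ when $n$ is odd, and degree less than $r$ when $n$ is even.
The $1$-state $S_1g$ has degree $G/2$. Therefore $r\le G/2<\ka/2$, and $\ka>4W/3$.

\medskip
{\it Suppose that $\ka$ is even.} Let $\chi$ be a $(t-2)$-state. Every carrying move from $\chi$ gives degree less than $r\le G/2$.
By Lemma \ref{carry}, $\psi=S_1\chi$ is then nonzero, with $2\deg\psi=\deg\chi+G-\ka\ge3r-\ka$. Hence
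$$\tfrac32W\le\max(\ka,3W-\ka)\le\ka+\deg\psi<2W .$$
From $(1,\psi)$ make $w$ leading moves, the first with $d=1$ and the others with $d=0$.
We arrive at $(1,\alpha x+\beta)$ with $\alpha\ne0$.
The move of type $(1,1)$ now gives $\sqrt\alpha\,S_0g+\sqrt\beta\,S_1g$, which has degree $\ka/2>r$.
We have made $t+w$ moves, so $t+w+1$ is good by (\ref{parent}). This contradicts (\ref{goodbad}).

\medskip
{\it Suppose that $\ka$ is odd.} Call $D$ {\it admissible} if $D[i+1]\le(\ka D)[i]$ for all $i\ge0$.
If $D<2^n$ is admissible, then $n$ leading moves with $d_i=D[i]$ lead to register $(\ka D)[n-1]$ and degree $\fl{\ka D/2^n}$.

Put $T=2^t$, and let $E$ be the residue of $-1/\ka$ modulo $T$. It is admissible, and its first $t$ moves are carrying.
Along these moves the degree passes from below $r$ into $J$ and back alternately.
A move with $d=1$ gives degree at least $(\ka-1)/2\ge r$, and a move with $d=0$ does not raise the degree.
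So the digits of $E$ alternate, and $E=(2T-1)/3$. Hence $\ka\equiv3\pmod T$.
Moreover $\ka E/T<W$, so $\mu=\ka/W$ satisfies $4/3<\mu<1.51$.

Assume $\ka\ne3$. Then $\ka>512$ and $r>2$. We contradict (\ref{goodbad}) by showing that $t+w+1$ is good.
This follows if there is an admissible $D<4T$ with $\fl{\mu D/T}\in\{3,5\}$, because $t+w+1$ moves then give register $1$ and degree at most $2$.
For odd $D$, the numbers $\ka D$ and $3D$ agree in all places below $t$, and they agree in place $t$ exactly when $\ka[t]=0$.
\begin{itemize}
\item Let $\ka[t]=0$. Put $D'=E-T/16$. The only zeros of $3D'=2T-1-3T/16$ in places $0,\dots,t$ are in places $t-4$ and $t-3$, and $D'[t-3]=D'[t-2]=0$.
So $D=D'+2T$ is admissible. As $2.6<D/T<2.61$, we get $\fl{\mu D/T}=3$.
\item Let $\ka[t]=1$ and $\mu\ge1.37$. Since $3(E+T)=5T-1$, the number $\ka(E+T)$ has ones in places $0,\dots,t$.
So $D=E+3T$ is admissible. As $3.66<D/T<3.67$, we get $\fl{\mu D/T}=5$.
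\item Let $\mu<1.37$. The number $13$ is admissible and $\fl{13\mu}=17$, so $w+1$ moves lead to register $1$ and degree $8$.
Continue with $t$ leading moves, taking the values of $d$ from the digits of $T-3$.
These are carrying moves, because $8+\ka(T-3)\equiv-1\pmod T$. The final degree is at least $\fl{\ka(1-3/T)}\ge W$, so again $t+w+1$ is good.\qedhere
\end{itemize}
\end{proof}

\section{The case $F\ge4$ and $\ka$ sparse}\label{case2}

In this section $F\ge4$ and $\ka$ is sparse, so that $F\de<\ka$. We shall reach a contradiction.

By (\ref{product}) some carrying move from $\theta$ gives degree at most $(\deg\theta+G)/2$: use $S_1\theta$ if it is nonzero, and $S_1(g\theta)$ otherwise.
So for every $n$ there is an $n$-state of degree at most $G$. Since bad numbers exist, $G\ge r$ and $\de>0$. In particular $w\ge\ph$.

If all carrying moves from $\chi$ give degrees in $J$, then case (i) of Lemma \ref{carry} cannot occur, and $\chi$ has a dominant move. We use this without comment.

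\begin{lemma}\label{lacunary}
Let $n$ be bad and let $\chi$ be an $n$-state. Suppose that $\chi$ has a dominant move, of type $(d,1)$, whose result $\chi^+$ has degree in $J$.
Then $W<F\de$. If $d=1$ then $G<\de$. If $d=0$ then $\deg\chi^++\ka-G<\de$.
\end{lemma}
\begin{proof}
A term $x^E$ of $g^{F-1}\chi$ with $(F-1)W\le E<FW$ would satisfy (\ref{exitcond}), and would make $n$ good. So
$$g^{F-1}\chi=x^{FW}P+Q,\qquad\deg Q<(F-1)W.$$
Applying $S_1$ gives $g^{F/2-1}S_1(g\chi)=x^{FW/2}S_1P+S_1Q$. Recall that $r+\de=W-(F-2)\de$.
If $S_1P\neq0$ then $\deg S_1(g\chi)\ge W-(F/2-1)\de\ge r+\de$. If $S_1P=0$ then $\deg S_1(g\chi)<(r+\de)/2$.
We also have $\deg S_1\chi<(r+\de)/2$.
Hence $r\le\deg\chi^+<(r+\de)/2$. This gives $r<\de$, that is, $W<F\de$.

If $d=1$ then $G=2\deg\chi^+-\deg\chi<\de$. If $d=0$ then $\deg\chi^++\ka-G=\deg\chi-\deg\chi^+<\de$.
\end{proof}

\begin{lemma}\label{smallG}
Suppose that $W<F\de$ and $G<\de$. Then $F=4$. Moreover, if $n\ge1$ and all $n$-states have degree in $J$, then $n+1$ is good.
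\end{lemma}
\begin{proof}
We first note a consequence of Lemma \ref{carry}. Suppose $z\le\deg\theta<\ka-G$, and put $z'=(z+G)/2$. Then some carrying move gives a degree $m'$ with
\begin{equation}\label{track}
z'\le m'\le\max\bigl((\deg\theta+G)/2,\ z'+\ka/2\bigr).
\end{equation}
Indeed, case (ii) can only hold with $d=1$. In case (i) we take the lower degree if it is at least $z'$, and the higher one otherwise.
We shall also use the identity $\ka+(F-1)r=F(r+\de)$.

Suppose $F\ge8$, so that $G<\ka/8$. Starting from $(F-1,1)$ and $z=0$, apply (\ref{track}) $t+w$ times.
The degree stays at most $G+\ka/2$. It ends above $G-1$, hence at least $G$.
Next make the leading move with $d=1$, which gives degree at least $z=(G+\ka-1)/2$.
Then apply (\ref{track}) another $\ph-1$ times. In this stage the degree stays at most $3(\ka+G)/4<\ka-G$.
The final register is $\succeq F-2$, and the final degree is at least
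$$\frac{(F-1)G+\ka-1}{F}\ge r+\de-\frac1F,$$
hence at least $r+\de$. So $t+w+\ph$ is good, contradicting (\ref{goodbad}). Therefore $F=4$.

Now let $\theta$ be an $(n-1)$-state. Let its dominant move have type $(d,1)$ and give degree $m\in J$.
The leading move from $\theta$ with the same $d$ gives degree $m^*=\fl{(2m+\ka-G)/2}$.
We have $m^*+G<r+\de+(\ka+\de)/2=\frac32W-\de<\ka$.
By (\ref{track}), a carrying move then gives degree at least
$$(m^*+G)/2\ge(3r+\ka-1)/4=r+\de-\tfrac14,$$
with register $\succeq2$. So $n+1$ is good.
\end{proof}

\begin{lemma}\label{notwo}
No two consecutive numbers are bad.
\end{lemma}
\begin{proof}
Suppose that $n$ and $n+1$ are bad, so that $n\ge1$. By Lemmas \ref{lacunary} and \ref{smallG}, the dominant move from every $n$-state $\chi$ has $d=0$, and $\deg S_1\chi+\ka-G<\de$.

Put $m=\min(\ph,n+1)$ and $T=2^m$, and let $\theta$ be an $(n+1-m)$-state. Iterating (\ref{product}) gives
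\begin{equation}\label{iterate}
\theta\,(g')^{T-1}=\sum_{0\le D<T}\chi_D^T\,g^{T-1-D},\qquad\chi_D=S_{T-1,m}(g^D\theta).
\end{equation}
The nonzero $\chi_D$ are $(n+1)$-states, so their degrees lie in $J$.
As $T\de<\ka$, the least $D$ with $\chi_D\ne0$ gives the unique term of highest degree.
Since $S_1\chi\neq0$ for all $n$-states $\chi$, this $\chi_D$ has the form $S_1\chi$. Comparing degrees,
$$D\ka=T\deg\chi_D+(T-1)(\ka-G)-\deg\theta<T\de<\ka .$$
Thus $D=0$. In particular $\theta$ is not constant, so $m=\ph$ and $T=F$. The degree of (\ref{iterate}) is $\Theta=F\deg\chi_0+(F-1)\ka$.

Now apply (\ref{iterate}) to $x\theta$. The left side has degree $\Theta+1$, and each $\chi_D$ is replaced by $S_{F-2,\ph}(g^D\theta)$.
When nonzero, these polynomials are reached after $n+1$ moves with register $F-2$, so they have degree less than $r+\de$.
The terms with $D\ge1$ therefore have degree less than $F(r+\de)+(F-2)\ka<\Theta$.
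The term with $D=0$, if nonzero, has degree congruent to $\Theta$ modulo $F$. So the sum cannot have degree $\Theta+1$.
\end{proof}

\begin{prop}\label{sparse}
If $F\geq4$ then $\ka$ is not sparse.
\end{prop}
\begin{proof}
Assume that $\ka$ is sparse. By (\ref{goodbad}) and Lemma \ref{notwo}, no two consecutive numbers in $[0,t]$ are good. Hence $1$ and $3$ are bad.
The $1$-state $\chi=S_1g$ has degree $G/2\in J$.

Suppose $S_1\chi\ne0$. From $(F-3,1)$ make moves of types $(1,1)$ and $(0,1)$, followed by $\ph-2$ carrying moves. The register is now $F-1$.
Since $\eta<1/F$, the interval $I_{F-3}$ lies in the block $[F-4,F-2)$, and $F-2\le F\la$.
By Corollary \ref{gain}, $t+w$ further moves and an exit return to $(F-3,1)$. This is a cycle, which is impossible.

So $S_1\chi=0$, and the only $2$-state has degree $3G/4$. Its dominant move gives degree $7G/8$ or $7G/8-\ka/2$, and this degree lies in $J$.

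In the first case $3G/4\in J$. Then Lemma \ref{lacunary} with $n=1$ and Lemma \ref{smallG} with $n=2$ show that $3$ is good, a contradiction.

In the second case $\de>\ka/2-3G/8>\ka/8$, so $F=4$ and $r=W-3\de$. Then
$$12W-20\de=4\ka+8r\le7G<\min\bigl(7\ka,\,14(r+\de)\bigr),$$
which gives $5W/27<\de<W/4$. But for sparse $\ka$ the inequality $\de<W/4$ implies $\de<W(\frac18+\frac1{32}+\cdots)=W/6$. This is again a contradiction.
\end{proof}

\section{The case $\ka$ not sparse}\label{case3}

Now assume that $\ka$ is not sparse, so that $F\ge4$ and $\ka$ is not a power of $2$. Once more we shall construct a cycle.

Let $j$ be the lowest place where $\ka$ has a one that is followed by another one fewer than $\ph$ places higher.
Write $\ka=\ka_0+2^jB$ with $0\le\ka_0<2^j$. Then $B$ is odd, $B\not\equiv1\pmod F$, and $(F-1)\ka_0<2^j$.

For $0\le X<F$ let $D_X$ be the residue of $-(1+X)/B$ modulo $F$.
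The digits of $\ka D_X$ in places $j,\dots,j+\ph-1$ form the number $F-1-X$.
So if $R\succeq D_X$, then $\ph+j$ leading moves take $(R,1)$ to a position
$$(F-1-X,\theta)\quad\hbox{with}\quad\deg\theta<\ka/2^j .$$
We call these moves the {\it opening with $X$}. An opening, followed by
$$n=t+w-j$$
moves and an exit, has length $h$. It is a cycle if the exit leads to $(M,1)$ with $0\ne M\succeq D_X$.

Put $H=F-1-D_0$, which is even and nonzero. Let $Y=2^i$ be its highest binary digit, so that $i\geq1$, and put
$$c=\ph-i,\qquad M_1=F-1-Y .$$
Since $B(H+1)\equiv1\pmod F$ and $B>1$, we have $F<B(H+1)<2^{w-j+1}2^{i+1}$. Hence $c\le w-j+1$, and so $n\ge c+1$.

\subsection{Reduction to one configuration}

Among the integers in $(M_1\la,F\la]$, let $b$ be the one divisible by the highest power of $2$, and let this power be $2^v$. Put $s=\ph-v$ and $U=F\la-b$.
By maximality $b-2^v\le M_1\la$, $U<2^v$ and $F/2\le b<F$.

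\begin{lemma}\label{reduce}
We have $b+\ep=(F-Y)\la$ with $0<\ep<\la$. Moreover $v\ge i$ and $H=Y$.
\end{lemma}
\begin{proof}
The interval $(M_1\la,F\la]$ is longer than $Y/2$, so $v\ge i-1$ and $s\le n$.
If $b\ge(F-Y)\la$, then $I_{M_1}$ lies in the block $[b-2^v,b)$. The opening with $0$ and Corollary \ref{gain} then give a cycle.
So $0<\ep<\la$. As $U=Y\la+\ep>Y/2$, we get $v\ge i$.

Suppose that $H$ has another digit $2^a$, where $1\le a<i$. Then $M=M_1-2^a\succeq D_0$, and
$$I_M=\bigl[b+\ep-(2^a+1)\la,\ b+\ep-2^a\la\bigr)\subseteq[b-2^v,b).$$
Corollary \ref{gain} again gives a cycle.
\end{proof}

It follows that $1/B\equiv1+Y$, and therefore
\begin{equation}\label{DX}
D_X\equiv F-1-(X+Y+XY)\pmod F .
\end{equation}
Write $b=pY$. Then $2^{c-1}\le p<2^c-1$, and the ones of the $c$-digit word $p$ lie in its top $s$ places.
Let $m$ be the residue of $b$ modulo $2^c-1$. As a word, $m$ is $p$ rotated by $i$ places, so $1\le m\le2^c-2$.
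Since $Y\la=(b+\ep)/(2^c-1)$, the fractional part of $Y\la$ is
\begin{equation}\label{Delta}
\De=\frac{m+\ep}{2^c-1}.
\end{equation}
Finally write $F\la=L+\rho$, with $L$ an integer and $0<\rho<1$. Then $b\preceq L<b+2^v$ and $\rho\equiv\De+\ep\pmod1$.

After the opening with $0$, an exit to either $M_1$ or $F-1$ closes a cycle. By (\ref{exit}) we have the following exits from height $y$, provided that the register is $\succeq D$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Height & $D$ & New register\\
\hline
$y<\ep$ & $b$ & $M_1$\\
\hline
$y\ge\ep+\eta$ & $b-1$ & $M_1$\\
\hline
$\rho-\la\le y<\rho$ & $L$ & $F-1$\\
\hline
$y\ge\rho+\eta$ & $L-1$ & $F-1$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{overlap}
We have $\min(\De,1-\De)<(2^v-U)/F\le\min(\eta,2^{-s})$.
\end{lemma}
\begin{proof}
All four values of $D$ lie in the block $[b-2^v,b+2^v)$.
The heights not covered by the table form the intersection of $[\ep,\ep+\eta)$ and $[\rho,\rho+\eta)$ in $\mathbb R/\mathbb Z$.
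This is an interval of length $\max\bigl(0,\eta-\min(\De,1-\De)\bigr)$.
By Lemma \ref{avoid} there is a cycle unless this length exceeds
$$1-(b+2^v)/F=\eta-(2^v-U)/F\ge0.\qedhere$$
\end{proof}

Thus either $\De<\eta$ or $\De>\la$. The next lemma is needed in both cases.

\begin{lemma}\label{low}
Suppose that $\rho>\la$ and $(F-1-X)^{(n)}\succeq L$.
Then after the opening with $X$, some $n$ moves lead to a register $\succeq L$ and a height $y\le\la$.
\end{lemma}
\begin{proof}
Put $L_u=L[u\bmod\ph]$. For $u=-n,\dots,-1$ in turn, make a carrying move if $L_u=1$, and the leading move with $d=0$ if $L_u=0$.
By induction, before move $u$ the register has digit at least $L_{u+a}$ in each place $a$. So the moves are allowed and the final register is $\succeq L$.
Move $u$ turns a degree $z$ into a degree at most $(z+L_u\ka)/2$. The final degree is therefore less than
$$\ka2^{-j-n}+\ka L/(F-1).$$
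The first term is $\ka2^{-w-t}<1$. The second is less than $W$, because $L=F\la-\rho<(F-1)\la$.
\end{proof}

\subsection{The case $\De<\eta$}

Here $\rho=\De+\ep$ and $L=b+\fl{Y\la}<b+Y$.

If $\rho>\la$, apply Lemma \ref{low} with $X=0$. We have $y<\rho$ and $\rho-\la<\ep$, so the first or the third row of the table closes a cycle.
We may therefore assume $\rho\le\la$.

We claim that $s\le i$ and $v\ge i+2$.
The integer $\fl{2^s\la}=b/2^v$ is odd. If $s>i$ it would be even, since $\De<2^{-s}$. Hence $s\le i$.
Next, (\ref{Delta}) and Lemma \ref{overlap} give $m2^{-c}<(2^v-U)/F$, where $U>Y/2$.
This is impossible for $v=i$. For $v=i+1$ it forces $m=1$, so that $p=2^{c-1}$, $v=\ph-1$ and $c=2$.
But then $\De>1/3$ and $\la>b/(F-Y)=2/3$, contradicting $\De<\eta$. The claim follows.

We now build a cycle from two exits with $t$ moves between them. By (\ref{time}) this has length $h$.

Suppose $t\ge s$, and put $M=F-1-3Y$. Then $M\succeq L$, because $L$ has zeros in places $i$ and $i+1$.
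By the third row of the table with $y=0$, an exit leads from $(M,1)$ to $(F-1,1)$. Also
$$I_M=\bigl[b+\ep-(2Y+1)\la,\ b+\ep-2Y\la\bigr)\subseteq[b-2^v,b).$$
By Corollary \ref{gain}, $t$ moves and an exit return to $(M,1)$.

Suppose $t<s$, so that $t<i$. By the first row of the table, an exit leads from $(b,1)$ to $(M_1,1)$.
Rotating for $t$ moves gives a register $\succeq F-1-2^{i-t}\succeq b$.
Whatever the height $y$ is now, we have $M_1\la\le b+y<F\la$, since $U>1$.
So the exit with $D=b$ leads to some $M$ with $M_1\le M<F$. The top $s$ digits of $M$ are ones, and hence $M\succeq b$.

\subsection{The case $\De>\la$}

Suppose first that $\De+\ep>1$. Then $\rho=\De+\ep-1$, and both $b$ and $L-1=b+\fl{Y\la}$ lie in the block $[b,b+Y)$, which has depth $c\le n$.
The first and last rows of the table cover all heights outside $[\ep,\rho+\eta)$, an interval of length $\eta-(1-\De)$. By (\ref{Delta}),
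$$1-\De\ge\frac{1-\ep}{2^c-1}>\frac{\eta}{2^c}=\frac{Y-Y\la}F>\frac{Y-U}F .$$
So this length is less than $\eta-(Y-U)/F=1-(b+Y)/F$. The opening with $0$ and Lemma \ref{avoid} give a cycle.

As $\rho\ne0$, the remaining possibility is $\De+\ep<1$. Then $\rho=\De+\ep>\la$. By (\ref{Delta}) and Lemma \ref{overlap},
$$2^c-1-m=(2^c-1)(1-\De)+\ep<2^c(1-\De)<2^{c-s}.$$
So the top $s$ digits of $m$ are ones. Since $m$ is a rotation of $p$, it follows that $m=p=2^c-2^{c-s}$, that $s<c$, and that $c$ divides $i$.
In particular $v>i\ge c>s$, and
$$L=b+\fl{Y\la}=p\,\frac{F-1}{2^c-1}$$
consists of copies of the word $p$. Thus $L$ is even, and its top digits show that $2^{-s-1}<\eta\le2^{-s}$.

Let $\tau$ be the residue of $n$ modulo $\ph$. There are three possibilities.

\begin{itemize}
\item Suppose $L[(-n)\bmod\ph]=0$. Take $X=1$. Then $D_X\preceq F-2$, and Lemma \ref{low} applies.
Since $(F-2)\la\le L+y<F\la$, the exit with $D=L$ leads to $F-2$ or $F-1$, and closes a cycle.
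\end{itemize}
Otherwise $\tau\neq0$ and $L[\ph-\tau]=1$.
\begin{itemize}
\item Suppose $\tau\ge s$. Take $X=F/2$ and $M=F/2-1-Y$, which equals $D_X$ by (\ref{DX}). Put $D=b-1-L/2$, so that $0\le D<F/2$.
The right endpoint of $I_M$ is
$$b+\ep-(L+\rho)/2=D+1-(\De-\ep)/2,$$
and $0<\De-\ep<1$. Hence the heights $y$ with $D+y\notin I_M$ form an interval of $\mathbb R/\mathbb Z$ of length less than $1/2$.
Let $\pi=\ph-1-\tau$. As $\pi<v$, we have $D[\pi]=1-(L/2)[\pi]=0$.
After the opening with $X$, rotate for $n-1$ moves. The only possible zero of the register is now in place $\pi+1$.
Make one more move by Lemma \ref{avoid}, using the block $[0,F/2)$.
The register is then $\succeq D$, and $D+y\in I_M$. The exit with $D$ closes a cycle.

\item Suppose $\tau<s$. Take $X=2^{v-1+\tau}$, so that $2^v\le X\le F/4$. Then $F\mid XY$, and $M=F-1-X-Y$ equals $D_X$.
The right endpoint of $I_M$ is $b-X+X\eta+\ep$, where $2\le2^{v-s-1}<X\eta\le2^{v-2}$. Hence
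$$I_M\subseteq[b-X,\ b-X+2^{v-1}).$$
So $I_M$ lies in the block $[b-X,b-X+2^v)$, whose right endpoint is at most $b$, and $\fl z[v-1]=0$ for all $z\in I_M$.
Since $(F-1-X)^{(n)}=F-1-2^{v-1}$, the opening with $X$ and Corollary \ref{gain} give a cycle.
\end{itemize}

Every case contradicts Theorem \ref{nocycle}, so we have proved:

\begin{prop}\label{notsparse}
The integer $\ka$ is sparse.
\end{prop}

\begin{remark}
When $H$ has two or more binary ones, the proof of Lemma \ref{reduce} already gives a cycle, and it needs only $h-2\ph-w-j\ge\ph$ in place of (\ref{time}).
For such degrees we get a linear bound. If $\ka$ is odd and its inverse modulo $F$ has at least three binary ones, then $g^F$ is not an o-polynomial for any $k\le q/F^2$.
\end{remark}

We can now finish.

\begin{proof}[Proof of Theorem \ref{mainth}]
By Propositions \ref{F2}, \ref{sparse} and \ref{notsparse}, either $\ka=1$, or $F=2$ and $\ka=3$. In the first case $f=\alpha x^F+\beta$.
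In the second case, after a translation of $x$ we have $g=a_3x^3+a_1x+a_0$.
This takes the same value at $0$ and at $\sqrt{a_1/a_3}$, and $g$ is a permutation, so $a_1=0$. Hence $f=\alpha(x+\gamma)^6+\beta$.
In both cases $\D(f)$ is projectively equivalent to $\D(x^k)$, and the conditions on $h$ are those of Segre recalled in the introduction.
\end{proof}

\end{document}
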